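\documentclass[aps,amssymb,amsmath,pra]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{Sharp bounds on spatial entanglement using a quantum walk on a many-boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-interacting particles performing a quantum walk entangle the sites of a lattice. For identical bosons the purity of a region is a matrix permanent, which has made this entanglement hard to determine. We prove that, for any walk started with at most one boson per mode and for any region, the second R\'enyi entropy lies between $T\ln 2$ and an absolute constant times $T$. Here $T=\sum_i\min(p_i,1-p_i)$, and $p_i$ is the probability that the $i$th particle, walking alone, ends in the region. The constant $\ln 2$ is optimal. We also prove that the von Neumann entropy differs from its Gaussian value by $O(\sum_i p_i^{3/2})$, whatever the size of the region. For the coined walk on a chain this gives linear growth of entanglement, the exact entropy per site of long blocks, the limit of the Meyer-Wallach measure, and the initial coin states that maximize the last two.
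\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Entanglement between regions of space is both a resource for quantum information and a probe of many-body dynamics \cite{AFOV08}. For bosons in an optical lattice it can be measured directly, through the purity of a region \cite{Isl15}. A quantum walk (QW) is among the simplest ways of producing it, since no interaction between the particles is needed.

The coin-position entanglement of a single walker is well understood \cite{CLX05,ASRD06}. Goyal and Chandrashekar \cite{GC09} considered many walkers, one on each site, and studied the entanglement between the sites with the Meyer-Wallach (M-W) measure \cite{MW02}. Taking the particles to be distinguishable, they showed numerically that it can be tuned through the coin, the number of particles and the number of steps. Later studies of such entanglement in QWs treat one or a few walkers \cite{RFR11,DSS26,MC26}.

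For many identical fermions the state is Gaussian and its entropy follows from a one-particle matrix \cite{Pes03}. For bosons this fails. Upper bounds from photon statistics are known \cite{SLMT17}, as are numerical results \cite{QHG22,KKD24}. Quantum central limit theorems \cite{CH71,CDEO08,BDLR19,BGM24} show that a fixed number of output modes becomes Gaussian, with error bounds that depend on that number. The work closest to ours is by Kagamihara {\it et al.} \cite{Kag23}. They wrote the purity as a permanent and applied an inequality of Berkowitz and Devlin \cite{BD18}. In our notation their bound on the second R\'enyi entropy of $M$ bosons is
\be
\label{old}
S_2\ \ge\ 2\times10^{-5}\,T^2/M,\qquad T=\sum_{i=1}^M\min(p_i,1-p_i),
\ee
where $p_i$ is the probability that particle $i$, walking alone, ends in the region. This is a sufficient condition for a volume law. They note that they have no criterion for an area law.

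In this paper, we determine $S_2$ up to a constant factor for every walk and every region:
\be
\label{main}
T\ln2\ \le\ S_2\ \le\ K\,T .
\ee
Throughout, $K$ denotes an absolute constant whose value may change from line to line. The lower bound is attained. Since $T\le M/2$, it exceeds Eq.~(\ref{old}) by a factor of at least $6.9\times10^4$, and by an unbounded factor when $T/M\to0$. The two bounds together give necessary and sufficient conditions for area and volume laws of $S_2$. We also prove an entropic central limit theorem whose constant does not depend on the number of modes, and use it to find exact limits for the walk of Ref.~\cite{GC09}. The lower bound adapts Ball's method for sections of a cube \cite{Bal86,Bal89} and the distribution function argument of Nazarov and Podkorytov \cite{NP00}.

Section~\ref{qw} defines the walks. Section~\ref{ent} contains the general bounds and their proofs. Section~\ref{calc} applies them to open and closed chains, and Sec.~\ref{conc} concludes.

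\section{Quantum walk}
\label{qw}

\subsection{Single-particle quantum walk}

A walker has coin states $|0\ra,|1\ra$ and positions $|j\ra$. One step is
\be
W=\sum_j\Big(|0\ra\la0|\otimes|j-1\ra\la j|+|1\ra\la1|\otimes|j+1\ra\la j|\Big)(C_\theta\otimes1),
\qquad
C_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},
\ee
with $0<\theta<\pi/2$. The Hadamard walk has $\theta=\pi/4$. In momentum space,
\be
\label{Wk}
W(k)=i\cos\theta\sin k+\vec h(k)\cdot\vec\sigma,\qquad
\vec h(k)=\cos k\;\vec e_1-\sin\theta\sin k\;\vec e_2,
\ee
where $\vec e_1=(\sin\theta,0,\cos\theta)$ and $\vec e_2=(0,1,0)$. The eigenvalues are $e^{i\omega}$ and $-e^{-i\omega}$, with $\omega(k)=\arcsin(\cos\theta\sin k)$. The corresponding projectors are $Q_\pm=(1\pm\hat h\cdot\vec\sigma)/2$, where $\hat h=\vec h/|\vec h|$.

Let the initial coin state $|\chi\ra$ have Bloch vector $\vec b$, and put
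\be
b_1=\vec b\cdot\vec e_1,\qquad b_2=\vec b\cdot\vec e_2,\qquad n_\pm(k)=\tfrac12\big(1\pm\vec b\cdot\hat h(k)\big).
\ee
The symmetric state $(|0\ra+i|1\ra)/\sqrt2$ has $b_1=0$ and $b_2=1$. Let $X_t$ be the displacement after $t$ steps. By the weak limit theorem \cite{Kon02,GJS04}, $X_t/t$ converges in law to a variable $V$ that takes the value $\mp\omega'(k)$ with weight $n_\pm(k)\,dk/2\pi$. Since $\omega'$ is analytic and not constant, $V$ has no atoms. Therefore
\be
\label{spread}
\max_x\Pr(x\le X_t<x+\ell)\to0\qquad\text{whenever }\ell/t\to0 .
\ee

\subsection{Many-particle quantum walk}

Let $a^\dagger(u)$ create a boson in the one-particle state $u$, and let $a(u)$ be its adjoint. If $M$ bosons start in distinct modes and do not interact, their state at any later time is
\be
\label{state}
|\Psi\ra=a^\dagger(\phi_1)\cdots a^\dagger(\phi_M)|{\rm vac}\ra,\qquad\la\phi_i|\phi_j\ra=\delta_{ij}.
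\ee
With one particle on each of $M$ consecutive sites, $\phi_j=W^t|\chi\ra|j\ra$. Section~\ref{ent} uses only the orthonormality of the $\phi_i$. It therefore covers any graph, any site- or time-dependent coin, continuous-time walks and linear optical networks.

For a region $A$ with one-particle projector $P$, define
\be
Z_{ij}=\la\phi_i|P|\phi_j\ra,\qquad p_i=Z_{ii},\qquad N=\sum_iP|\phi_i\ra\la\phi_i|P .
\ee
Then $0\le Z\le1$, and the one-body density matrix $N$ of the region has the same nonzero eigenvalues as $Z$. Off the diagonal $|Z_{ij}|\le1/2$, so the quantity called $1-g_{A_Z}$ in Ref.~\cite{Kag23} equals $T/M$. This is how Eq.~(\ref{old}) arises.

Modes of $A$ orthogonal to $\mathcal V={\rm span}\{P\phi_i\}$ are empty, so we regard the reduced state $\rho_A$ as a state of the modes in $\mathcal V$. For one mode, $\la1|e^{\alpha a^\dagger}e^{\beta a}|1\ra=1+\alpha\beta$. Hence, for $u,v\in\mathcal V$,
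\be
\label{gen}
\tr\big[\rho_A\,e^{a^\dagger(u)}e^{a(v)}\big]=\prod_{i=1}^M\big(1+\la v|\phi_i\ra\la\phi_i|u\ra\big).
\ee

\section{Entanglement}
\label{ent}

We quantify the entanglement of $A$ with the rest of the lattice by $S_1=-\tr\rho_A\ln\rho_A$ and $S_2=-\ln\tr\rho_A^2$. They satisfy $S_1\ge S_2$, and one ebit is $\ln2$. For $L$ sites of local dimension $d$, the M-W measure is
\be
E_{MW}=\frac{d}{d-1}\Big(1-\frac1L\sum_j\tr\rho_j^2\Big).
\ee

\subsection{Spatial entanglement of distinguishable particles}

In the model of Ref.~\cite{GC09}, $\rho_A$ is a tensor product over the particles, and the $i$th factor has eigenvalues $p_i$ and $1-p_i$. The purity is thus $\prod_i(1-2p_i+2p_i^2)$. Since $e^{-2p}\le1-2p+2p^2\le e^{-2p(1-p)}$, we have
\be
\label{dist}
e^{-2\nu}\le\tr\rho_A^2\le e^{-2\nu(1-\max_ip_i)},\qquad\nu=\sum_ip_i .
\ee
This remains true if every coin is first projected on $|0\ra$, as in Ref.~\cite{GC09}, with the $p_i$ read as conditional probabilities.

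\subsection{Spatial entanglement of bosons}

\subsubsection{Using two particles}

Put two bosons on the site $0$, one in each coin state, and apply one Hadamard step. By the Hong-Ou-Mandel effect \cite{HOM87}, the sites $-1$ and $+1$ are left in the state $(|2,0\ra-|0,2\ra)/\sqrt2$. For $A=\{+1\}$ we have $p_1=p_2=1/2$, so $T=1$ and $S_1=S_2=\ln2$. Independent copies give $S_1=S_2=T\ln2$ for every even $M$. We now show that no walk yields less than one ebit per unit of $T$.

\subsubsection{Lower bound using many particles}

Setting $v=-u$ in Eq.~(\ref{gen}) shows that the characteristic function of $\rho_A$ is $e^{-|u|^2/2}\prod_i(1-|\la\phi_i|u\ra|^2)$. The purity is the integral of its square over $\mathcal V$, with a factor $1/\pi$ for each mode. Therefore
\be
\label{purity}
\tr\rho_A^2=\E\prod_{i=1}^M\big(1-|w_i|^2\big)^2 ,
\ee
where $w$ is a circular complex Gaussian vector with $\E\,w_i\bar w_j=Z_{ij}$.

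The integrand is nonnegative, which allows us to use the Brascamp-Lieb inequality \cite{BL76} in its Gaussian form (Theorem 1 of Ref.~\cite{CDP15}). Let $Y_1,\dots,Y_M$ be centered, jointly Gaussian vectors whose joint covariance is at most $\kappa$ times the identity. Suppose the covariance of $Y_i$ is $\kappa r_i$ times the identity, with $r_i>0$. Then, for measurable $f_i\ge0$,
\be
\label{BL}
\E\prod_if_i(Y_i)\le\prod_i\Big(\E\,f_i(Y_i)^{1/r_i}\Big)^{r_i}.
\ee
We treat complex variables as pairs of real ones. In our applications a factor with $r_i=0$ equals one and is dropped.

Apply this to Eq.~(\ref{purity}), with $r_i=p_i$ because $Z\le1$. The variable $|w_i|^2$ is exponential with mean $p_i$, so
\be
\label{prodI}
\tr\rho_A^2\le\prod_iI(1/p_i)^{p_i},\qquad I(q)=q\int_0^\infty g(s)^q\,ds,\qquad g(s)=e^{-s}(1-s)^2 .
\ee
We prove below that
\be
\label{ineq}
I(q)\le\tfrac12\quad(q\ge2),\qquad\qquad I(q)\le2^{1-q}\quad(1\le q\le2).
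\ee
The $i$th factor in Eq.~(\ref{prodI}) is then at most $2^{-p_i}$ if $p_i\le1/2$, and at most $2^{-(1-p_i)}$ if $p_i\ge1/2$. This gives the lower bound in Eq.~(\ref{main}):
\be
\label{lower}
\tr\rho_A^2\le2^{-T}.
\ee

{\it Proof of Eq.~(\ref{ineq}):} Direct integration gives
\be
I(1)=1,\qquad I(2)=\tfrac12,\qquad I(\tfrac12)=4e^{-1/2}-1>\sqrt2 ,
\ee
where the last inequality holds because $16/e>5.88>3+2\sqrt2$.

Let $\varphi(s)=-\ln g(s)=s-2\ln|1-s|$. On $[0,1)$ it is convex and increases from $0$ to $\infty$, with $\varphi'\ge3$. On $(1,\infty)$ it is convex, has $\varphi'<1$, and takes its minimum $x_0=3-2\ln2$ at $s=3$. Let $m(x)$ be the length of the set $\{s\ge0:\varphi(s)<x\}$. Then
\be
I(q)=q^2\int_0^\infty e^{-qx}m(x)\,dx .
\ee
The function $m$ is continuous, with $m(0)=0$ and $m(x)/x\to1$ as $x\to\infty$. On $(0,x_0)$ we have $0<m'\le1/3$. On $(x_0,\infty)$ we have $m'>1$, and $m$ is concave there because the length of a nonempty sublevel set of a convex function is concave in the level.

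For the first inequality, let $d_1(x)=m(x)-x/2$. By these properties it is negative up to some point $x_1$ and positive afterwards. For $q\ge2$ it follows that $e^{-qx}d_1(x)\le e^{-(q-2)x_1}e^{-2x}d_1(x)$ for all $x$. The right side integrates to zero because $I(2)=1/2$. Hence $I(q)\le1/2$.

For the second inequality, let $d_2(x)=m(x)-2\max(x-\ln2,0)$, so that
\be
\Delta(q)\equiv I(q)-2^{1-q}=q^2\int_0^\infty e^{-qx}d_2(x)\,dx .
\ee
The function $d_2$ is positive on $(0,\ln2]$, decreases to a negative value on $[\ln2,x_0]$, and is concave afterwards. It therefore changes sign at most three times. By Laguerre's rule of signs \cite{PS76}, the number of positive zeros of a Laplace transform, counted with multiplicity, is at most the number of sign changes of the function. So $\Delta$ has at most three positive zeros.

Now $\Delta(q)\to-1$ as $q\to0$, and $\Delta(1/2)>0$, so one zero lies in $(0,1/2)$. Two more are $q=1$ and $q=2$. These are therefore all the zeros, and they are simple. Since $\Delta>0$ on $[1/2,1)$, we conclude that $\Delta<0$ on $(1,2)$. This proves Eq.~(\ref{ineq}).

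\subsubsection{Upper bound using many particles}

In Eq.~(\ref{purity}) write $w=R\xi$, where $R=Z^{1/2}$ and the $\xi_k$ are independent standard complex Gaussians. We have $\sum_k|R_{ik}|^2=p_i$ and $p_i\le R_{ii}\le1$.

Let $H=\{i:p_i>1/2\}$. Let $\E'$ denote the expectation in which each $\xi_k$ with $k\in H$ has instead the density $g(|\xi_k|^2)/\pi$. This density is normalized and has second moment $3$. With $\lambda(z)=\ln\big|1-|z|^2\big|$, a change of measure and Jensen's inequality give
\be
\label{jensen}
-\tfrac12S_2\ \ge\ \sum_{i\in H}\E'\big[\lambda(w_i)-\lambda(\xi_i)\big]+\sum_{i\notin H}\E'\lambda(w_i).
\ee
It suffices to show that the $i$th term is at least $-K\min(p_i,1-p_i)$.

{\it Terms with $i\in H$:} Write $w_i=R_{ii}\xi_i+\eta_i$. The variable $\eta_i$ is independent of $\xi_i$, and $\E'|\eta_i|^2\le3(p_i-R_{ii}^2)\le3(1-p_i)$. For $r\in[1/2,1]$ and $\eta\in\mathbb C$, let
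\be
\Phi(r,\eta)=\E'\lambda(r\xi_i+\eta)=\int\lambda(z)\,g\!\left(\frac{|z-\eta|^2}{r^2}\right)\frac{d^2z}{\pi r^2}.
\ee
This function is smooth, because $\lambda$ is locally integrable and grows logarithmically. It is even in $\eta$. Since $g\le1$, it is bounded below by $4\int_0^2\ln|1-s|\,ds=-8$. Taylor's theorem for $|\eta|\le1$, and this lower bound for $|\eta|>1$, give
\be
\Phi(r,\eta)\ge\Phi(1,0)-K\big(1-r+|\eta|^2\big).
\ee
Putting $r=R_{ii}$ and averaging over $\eta_i$ shows that the term is at least $-K(1-p_i)$.

{\it Terms with $i\notin H$:} We may assume $p_i>0$. Let $g_k(s)=g(s)$ for $k\in H$ and $g_k(s)=e^{-s}$ otherwise. Both densities are their own Fourier transforms: $\E'e^{\xi_k\bar z-\bar\xi_kz}=g_k(|z|^2)$. For $g$, this follows because $s^ne^{-s}$ transforms into $n!\,L_n(s)e^{-s}$, and the Laguerre polynomials satisfy $1-2L_1+2L_2=(1-s)^2$.

Put $\alpha_k=|R_{ik}|^2/p_i$, so that $\sum_k\alpha_k=1$. By Fourier inversion, H\"older's inequality and Eq.~(\ref{ineq}), the density of $w_i/\sqrt{p_i}$ is at most
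\be
\frac1\pi\int_0^\infty\prod_kg_k(\alpha_ks)\,ds\ \le\ \frac1\pi\prod_{k\in H,\ \alpha_k>0}I(1/\alpha_k)^{\alpha_k}\ \le\ \frac1\pi .
\ee
So $|w_i|^2$ has density at most $1/p_i$, and the negative part $\lambda_-$ of $\lambda$ satisfies
\be
\E'\lambda_-(w_i)^2\le\frac1{p_i}\int_0^2\ln^2|1-s|\,ds=\frac4{p_i}.
\ee
Expanding the sixth moment of a sum of independent centered variables gives $\E'|w_i|^6\le Kp_i^3$. The event $|w_i|^2>1/2$ thus has probability at most $Kp_i^3$. By the Cauchy-Schwarz inequality it contributes at least $-Kp_i$ to $\E'\lambda(w_i)$. Outside this event $\lambda(w_i)\ge-2|w_i|^2$, which contributes at least $-6p_i$. This completes the proof of Eq.~(\ref{main}).

\subsubsection{Using widely spread particles}

When all $p_i$ are small, the entropies can be found to leading order. Let $G(n)=(1+n)\ln(1+n)-n\ln n$. We prove that every state (\ref{state}) and every region satisfy
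\begin{align}
\big|S_2-\ln\det(1+2Z)\big|&\le K\sum_ip_i^2,\label{clt2}\\
0\le\tr G(Z)-S_1&\le K\sum_ip_i^{3/2}.\label{clt1}
\end{align}

{\it A scalar estimate:} Let $\psi(x)=\ln|(1+x)e^{-x}|^2$ for complex $x$. Let $y$ be a random variable with ${\rm Re}\,\E y^2\ge0$ and $\E e^{2.8|y|}<\infty$. We claim that
\be
\label{scalar}
\E\,e^{\psi(ry)/r}\le1+K_y\,r^2\qquad(0<r\le1),
\ee
where $K_y$ depends only on the law of $y$. The proof uses three bounds,
\be
\psi(x)\le|x|^2,\qquad\psi(x)\le-{\rm Re}\,x^2+4|x|^3,\qquad\psi(x)\le c|x|,\qquad c=2+2/e<2.8 .
\ee
The first follows from $\ln(1+s)\le s$. The second follows from the Taylor series if $|x|\le1/2$, and from the first otherwise. The third follows from the first if $|x|\le2$. On a circle of radius $|x|\ge2$, $\psi$ decreases with ${\rm Re}\,x$, so there $\psi\le2\ln(|x|-1)+2|x|\le c|x|$.

The function $\tilde\psi=\max(\psi,-|x|^2)$ obeys the same three bounds, and also $|\tilde\psi|\le|x|^2$. Insert $s=\tilde\psi(ry)/r$ in $e^s\le1+s+\frac12s^2e^{\max(s,0)}$ and take expectations. This gives Eq.~(\ref{scalar}) with $K_y=4\E|y|^3+\frac12\E\big(|y|^4e^{c|y|}\big)$.

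{\it Proof of Eq.~(\ref{clt2}):} Absorb the factor $\exp(-2\sum_i|w_i|^2)$ into the Gaussian weight of Eq.~(\ref{purity}). Then
\be
\label{tilt}
\det(1+2Z)\,\tr\rho_A^2=\E\prod_ie^{\psi(-|w_i|^2)},
\ee
where $w$ now has covariance $Z(1+2Z)^{-1}\le1/3$. Write its diagonal entries as $r_i/3$, so that $r_i\le\min(1,3p_i)$. Then $-|w_i|^2$ has the law of $r_iy$, where $y=-|\gamma|^2/3$ and $\gamma$ is a standard complex Gaussian. By Eqs.~(\ref{BL}) and (\ref{scalar}), the logarithm of Eq.~(\ref{tilt}) is at most $K\sum_ir_i^3$.

By Jensen's inequality the same logarithm is at least $\sum_i\E\psi(-|w_i|^2)$. We have $\psi(-s)\ge-2s^2$ on $[0,1/2]$ and $\psi(-s)\ge0$ for $s\ge2$. On $[1/2,2]$, $\psi(-s)$ is integrable and the density $(3/r_i)e^{-3s/r_i}$ of $|w_i|^2$ is at most $Kr_i^2$. The sum is therefore at least $-K\sum_ir_i^2$, and Eq.~(\ref{clt2}) follows.

{\it Proof of Eq.~(\ref{clt1}):} Let $\tau$ be the product of thermal states of the eigenmodes of $N$ in $\mathcal V$, with the same mean occupations as $\rho_A$. Since $\ln\tau$ is affine in the occupation numbers, $\tr G(Z)-S_1$ equals the relative entropy $D(\rho_A\|\tau)\ge0$. The sandwiched R\'enyi divergence increases with its order \cite{MDS13}. Comparing orders one and two gives
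\be
D(\rho_A\|\tau)\le\ln\tr Y^2,\qquad Y=\tau^{-1/4}\rho_A\tau^{-1/4}.
\ee
Only the finite-dimensional version is needed, since $\rho_A$ has at most $M$ particles and $\tau$ commutes with the particle number.

To evaluate $\tr Y^2$, consider the Hilbert-Schmidt operators
\be
F(u,v)=e^{-\la v|N|u\ra}\,\tau^{1/4}e^{a^\dagger(u)}e^{a(v)}\tau^{1/4},\qquad u,v\in\mathcal V.
\ee
For a mode with occupation $n$ we have $\tau^{1/2}a^\dagger\tau^{-1/2}=\sqrt{n/(1+n)}\,a^\dagger$ and $\tr[\tau e^{\alpha a^\dagger}e^{\beta a}]=e^{n\alpha\beta}$. Normal ordering, mode by mode, then gives
\be
\tr\big[F(u,v)^\dagger F(u',v')\big]=\exp\big(\la u|\Lambda|u'\ra+\la v'|\Lambda|v\ra\big),\qquad\Lambda=\sqrt{N(1+N)} .
\ee
These are the overlaps of unnormalized coherent states. The $F(u,v)$ also span a dense subspace. Indeed, if an operator $B$ is orthogonal to every $F(u,-u)$, then the trace-class operator $\tau^{1/4}B^\dagger\tau^{1/4}$ has vanishing characteristic function, so $B=0$.

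The coherent-state resolution of the identity therefore applies. Together with Eq.~(\ref{gen}) it gives
\be
\tr Y^2=\E\,\big|\tr[YF(u,v)]\big|^2=\E\prod_ie^{\psi(x_i)},\qquad x_i=\la v|\phi_i\ra\la\phi_i|u\ra,
\ee
where $u$ and $v$ are independent Gaussian vectors in $\mathcal V$ with covariance $\Lambda^{-1}$.

The vectors $(\la\phi_i|u\ra)_i$ and $(\la\phi_i|v\ra)_i$ each have covariance $[Z(1+Z)^{-1}]^{1/2}\le1/\sqrt2$. Write its diagonal entries as $r_i/\sqrt2$. Since $(Z^{1/2})_{ii}\le\sqrt{p_i}$, we have $r_i\le\min(1,\sqrt{2p_i})$. Then $x_i$ has the law of $r_iy$, where $y=\gamma\bar\gamma'/\sqrt2$ and $\gamma,\gamma'$ are independent standard complex Gaussians. Here $\E y^2=0$ and $|y|\le(|\gamma|^2+|\gamma'|^2)/(2\sqrt2)$. As $2.8<2\sqrt2$, Eq.~(\ref{scalar}) applies. Using Eq.~(\ref{BL}) for the pairs $(\la\phi_i|u\ra,\la\phi_i|v\ra)$, we obtain $\ln\tr Y^2\le K\sum_ir_i^3$. This proves Eq.~(\ref{clt1}).

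\section{Calculating spatial entanglement on open and closed chains}
\label{calc}

We return to the walk of Sec.~\ref{qw}, with one boson in the coin state $|\chi\ra$ on each of $M$ consecutive sites.

{\it Open chain:} Let the occupied sites be $|j|\le(M-1)/2$, with $M>2t$, and take $A=\{j>0\}$. Then $p_j=\Pr(X_t>-j)$, and
\be
T=\sum_x\min\big[\Pr(X_t>x),\Pr(X_t\le x)\big]=\min_z\E|X_t-z| .
\ee
By Eq.~(\ref{lower}), the number of ebits across the cut is at least the mean distance of a single walker from its median position.

Since $|X_t|\le t$, weak convergence gives $T/t\to\min_z\E|V-z|>0$. If $b_1=0$, the law of $V$ is symmetric, because $\omega'$ is even in $k$ and $\vec b\cdot\hat h$ is odd. The limit is then $\int|\omega'|\,dk/2\pi=1-2\theta/\pi$, and
\be
\label{growth}
\Big(1-\frac{2\theta}{\pi}-o(1)\Big)\,t\ln2\ \le\ S_2\ \le\ S_1\ \le\ t\ln\frac{27}4 .
\ee
For the last inequality, note that a particle with $p_j=0$ or $1$ factors out of the state. At most $2t$ particles remain. On one side of the cut they occupy at most $2t$ modes with mean number at most $t$, so $S_1\le2t\,G(1/2)=t\ln(27/4)$. In particular, the symmetric Hadamard walk asymptotically produces at least half an ebit per step.

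Next let $A$ be a block of $\ell$ sites, with all sites within distance $t$ of it initially occupied. Suppose $\ell/t\to0$. Then $\sum_jp_j=\ell$, and $\max_jp_j\to0$ by Eq.~(\ref{spread}). The errors in Eqs.~(\ref{clt2}) and (\ref{clt1}) are therefore $o(\ell)$, and it remains to find the spectrum of $N$.

The matrix $N$ is the $2\ell\times2\ell$ block Toeplitz matrix with symbol
\be
\label{symbol}
W(k)^t|\chi\ra\la\chi|W(k)^{-t}=n_+Q_++n_-Q_-+\big[(-1)^te^{2i\omega t}\,Q_+|\chi\ra\la\chi|Q_-+{\rm h.c.}\big].
\ee
The bracket contributes a matrix of squared Hilbert-Schmidt norm $o(\ell)$. To see this, approximate $Q_+|\chi\ra\la\chi|Q_-$ within $\delta$ in $L^2$ by a smooth function that vanishes near the zeros $k=\pm\pi/2$ of $\omega'$. For this function, multiplied by $e^{2i\omega t}$, one integration by parts shows that the Fourier coefficients of order less than $\ell$ are $O(1/t)$. By Parseval's identity the remainder contributes $O(\delta^2\ell)$, and $\delta$ is arbitrary.

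The bracket thus has trace norm $o(\ell)$ and changes the trace of each power of $N$ by $o(\ell)$. For the remaining symbol, Szeg\H{o}'s theorem \cite{BS99} states that the trace per site of a power converges to the average trace of that power of the symbol. Polynomial approximation then gives $\ell^{-1}\tr f(N)\to\int[f(n_+)+f(n_-)]\,dk/2\pi$ for every continuous $f$ on $[0,1]$. Hence, whenever $\ell\to\infty$ and $\ell/t\to0$,
\be
\label{density}
\frac{S_1}{\ell}\to\int_{-\pi}^{\pi}\big[G(n_+)+G(n_-)\big]\frac{dk}{2\pi},\qquad
\frac{S_2}{\ell}\to\int_{-\pi}^{\pi}\ln\big[4-(\vec b\cdot\hat h)^2\big]\frac{dk}{2\pi}.
\ee
For the symmetric coin state the second limit is $2\ln[(2+\sqrt3\sin\theta)/(1+\sin\theta)]$.

Since $G$ is strictly concave, both limits are largest exactly when $\vec b\cdot\hat h(k)$ vanishes for all $k$, that is, when $b_1=b_2=0$. The optimal coin states are therefore
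\be
\label{opt}
|\chi\ra=\cos\Big(\frac\pi4+\frac\theta2\Big)|0\ra+\sin\Big(\frac\pi4+\frac\theta2\Big)|1\ra
\ee
and the state orthogonal to it. They give $S_1/\ell\to2G(1/2)=\ln(27/4)$, about $2.75$ ebits per site. This is the maximum entropy of two modes holding one boson on average, so no dynamics can do better at this density.

{\it Closed chain:} Take a cycle of $M$ sites, all initially occupied, and let $\epsilon$ be the largest probability of finding a single walker on any one site. All sites are equivalent, and $\sum_ip_i=1$ for each of them. For any $M$ and $t$, Eq.~(\ref{lower}) gives $E_{MW}\ge1/2$ as soon as $\epsilon\le1/2$.

Now let $t\to\infty$ with $M>2t$, so that $\epsilon\to0$ and $d\to\infty$. For one site, $N$ is the reduced coin state of a single walker, studied in Refs.~\cite{CLX05,ASRD06,DSS26}. By the argument after Eq.~(\ref{symbol}), its Bloch vector tends to
\be
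\int_{-\pi}^\pi(\vec b\cdot\hat h)\,\hat h\,\frac{dk}{2\pi}=\frac{b_1\vec e_1+b_2\sin\theta\;\vec e_2}{1+\sin\theta}.
\ee
Let $\mu<1$ be the length of this vector. Then $\det(1+2Z)\to4-\mu^2$, and Eq.~(\ref{clt2}) gives
\be
\label{mwlimit}
E_{MW}\to1-\frac1{4-\mu^2},\qquad\mu^2=\frac{b_1^2+b_2^2\sin^2\theta}{(1+\sin\theta)^2}.
\ee
For the symmetric Hadamard walk this is $2\sqrt2/(1+2\sqrt2)\approx0.739$. The largest limit is $3/4$, reached only by the state (\ref{opt}) and the state orthogonal to it.

For distinguishable particles, Eq.~(\ref{dist}) with $\nu=1$ gives instead
\be
1-e^{-2(1-\epsilon)}\le\frac{d-1}{d}\,E_{MW}\le1-e^{-2}.
\ee
In the same limit, $E_{MW}$ therefore tends to its optimal value $1-e^{-2}$ for every $0<\theta<\pi/2$ and every coin state. This includes the projected state of Ref.~\cite{GC09}. There the probability of the outcome $|0\ra$ for one particle has a limit of at least $(1-\mu)/2>0$, so the conditional site probabilities also tend to zero.

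Finally, the bosonic state is exponentially far from every product state of the sites. Let $e^{-E_G}$ be its largest squared overlap with such a state, so that $E_G$ is the logarithmic geometric measure \cite{WG03}. For any $M$ and $t$,
\be
\label{geo}
\frac{\ln2}{4}\,(1-\sqrt\epsilon)\,M\ \le\ E_G\ \le\ M .
\ee
For every region $A$, the squared overlap is at most the largest eigenvalue of $\rho_A$, which is at most $2^{-T/2}$ by Eq.~(\ref{lower}). Put each site in $A$ independently with probability $1/2$. Each $p_i$ then has mean $1/2$ and variance at most $\epsilon/4$, so some region has $T\ge(1-\sqrt\epsilon)M/2$. This proves the lower bound. For the upper bound, the coherent state with amplitude $\sum_i\phi_i$ is a product over the sites and has squared overlap $e^{-M}$ with $|\Psi\ra$.

\section{Conclusion}
\label{conc}

For non-interacting bosons started in distinct modes, the second R\'enyi entropy of any region is fixed, up to an absolute factor, by the one-particle quantity $T$. Each unit of $T$ carries at least one ebit, and Hong-Ou-Mandel pairs show that this cannot be improved. For the coined walk we obtained linear growth across a cut, the exact entropy per site of long blocks with $\ell=o(t)$, the limit of the M-W measure for both bosons and distinguishable particles, and the optimal initial coin states. We have not determined the best constant in the upper bound of Eq.~(\ref{main}), the exact slope in Eq.~(\ref{growth}), or the entropy per site when $\ell$ is comparable to $t$.

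\end{document}
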